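\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\one}{\boldsymbol{1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\nE}[1]{\|#1\|^{}_{E}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\qed}{\hfill $\square$}

\begin{document}

\centerline{\Large \bf Mutation, recombination and selection at all sites:}

\bigskip
\centerline{\Large \bf linearization and sharp decay rates}

\vspace{12mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
The single-crossover recombination equation with mutation has a closed
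solution, found by M.~Baake and E.~Baake. Selection does not commute with
recombination, and the known exact solutions admit only one selected site.

Here, additive selection of any strength acts at all sites. We show that the
closed formula stays valid if the initial measure in it is replaced by a
measure that converges exponentially fast. For constant coefficients, the
formula becomes exact after a global analytic change of coordinates. Every
linkage disequilibrium decays at least at its neutral rate. For arbitrary
recombination patterns, we prove convergence to linkage equilibrium at the
optimal rate, and find the limit to which selection can slow down the decay
of a pairwise disequilibrium. For finite alphabets, all solutions are
covered. On general site spaces, we need a hypothesis, and we show that it
cannot be omitted.
\end{abstract}

\bigskip
\noindent
Key Words: measure-valued dynamical systems, linkage disequilibria,
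Haldane linearization

\clearpage

\section*{Introduction}

Recombination breaks up the associations between the sites of a genetic
sequence. If mutation acts on the sites independently, and if fitness is a
sum of contributions of the sites, neither of these two forces creates such
associations in a population that has none. Selection does, however, react
to associations that are already present. A letter then profits from the
fitness of its neighbours, and a rare combination of good letters can be
amplified faster than recombination takes it apart. We study this interplay
in continuous time and in the infinite population limit (IPL).

Our starting point is the work of Baake and Baake \cite{BB}. For single
crossovers, which occur at rate $\varrho_\alpha$ at the link $\alpha\in L$,
and for a mutation generator $S$, they solved the IPL equation in the form
\begin{equation}\label{old}
 \eta^{}_t \,=\, e^{tS}\sum_{G\subset L} a^{}_G(t)\,R^{}_G(\eta^{}_0),\qquad
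 a^{}_G(t)\,=\prod_{\alpha\notin G}e^{-\varrho_\alpha t}
        \prod_{\beta\in G}\bigl(1-e^{-\varrho_\beta t}\bigr),
\end{equation}
see \cite[Thms.~2 and 4]{BB}. The recombinator $R_G$ replaces a measure by
the product of its marginals on the segments between the links in $G$. They
also found operators $T_G$, which yield a complete set of linkage
disequilibria and decay under recombination with the factor
$b_G(t)=\exp(-t\sum_{\alpha\notin G}\varrho_\alpha)$. In \cite[Thm.~6]{BB},
Eq.~(\ref{old}) is stated with additive selection included in $S$, and
convergence to equilibrium is deduced from it. This extension rests on a
commutation rule that fails under selection; see Section~\ref{weights} below
and the erratum \cite{Err}.

The theory has since advanced in two directions. Without selection, the
equation was solved for arbitrary recombination patterns \cite{BBS,BB16}.
With selection at \emph{one} site, Alberti and Baake \cite{AB} obtained a
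recursive integral solution for single crossovers, and Alberti \cite{Alb}
added mutation and gave a stochastic representation for general patterns.
For several selected sites, the classical results concern the long-term
behaviour. They rely on the increase of the mean fitness in models without
mutation, see \cite{Ewens} and \cite[Ch.~9]{Lyu}, or on perturbation
arguments \cite{NHB}. With mutation, the mean fitness need not increase.

Our aim is to extend Eq.~(\ref{old}) to selection at all sites, with no
restriction on its strength. For single crossovers, we prove the following.
\begin{itemize}
\item Eq.~(\ref{old}) holds with $\eta_0$ replaced by a measure $\zeta_t$
 that converges exponentially fast (Theorem~\ref{formula}).
\item All disequilibria of the normalized solution $\omega_t$ obey
 $\|T_G(\omega_t)\|\le C\,b_G(t)$ (Theorem~\ref{lde}). If the initial measure
 is comparable with a product measure, $C$ does not depend on mutation or
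 selection, both of which may even vary in time.
\item For constant $S$, and with suitably weighted recombinators, the map
 $\eta_0\mapsto\zeta_\infty$ is a global analytic change of coordinates in
 which Eq.~(\ref{old}) is exact (Theorem~\ref{conj}). This is a Haldane
 linearization in the presence of selection.
\end{itemize}
On the way, we treat arbitrary recombination patterns. Each solution
approaches an explicit product solution at the smallest pairwise
recombination rate (Theorem~\ref{general}). For finite alphabets and constant
$S$, each solution therefore converges to an equilibrium, without any
irreducibility or non-degeneracy assumption (Corollary~\ref{equi}).

Section~\ref{prel} fixes the model, and Section~\ref{weights} absorbs
mutation and selection into weights for the recombinators. General
recombination is the subject of Section~\ref{gen}, and single crossovers
follow in Section~\ref{single}. Section~\ref{examples} contains two
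counterexamples which mark the limits of the results. Some afterthoughts
conclude the paper.

\section{Preliminaries}\label{prel}

Let $N=\{0,\dots,n\}$ with $n\ge1$ be the set of sites, and let
$X=X_0\times\dots\times X_n$ be a product of measurable spaces. For
$A\subset N$, we write $\overline A=N-A$ and $X_A=\prod_{i\in A}X_i$, and
$\pi_A\xi$ is the marginal of a measure $\xi$ on $X_A$. The finite complex
measures form a Banach space $\cM(X)$ with the variation norm $\|.\|$. It
contains the cone $\cM_+(X)$ of positive measures and the set $\cP(X)$ of
probability measures. We abbreviate $\int\phi\dd\xi$ by $\xi(\phi)$. A
\emph{product measure} always has one factor per site.

Mutation and selection at site $i$ are described by an operator $s_i$ on
measures whose adjoint, on bounded measurable functions, is
$$ (s_i^*\phi)(x)\,=\int\bigl(\phi(y)-\phi(x)\bigr)\,Q_i(x,{\rm d}y)
   \,+\,w_i(x)\,\phi(x). $$
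Here, $Q_i$ is a bounded positive kernel of mutation rates and $w_i$ is a
bounded real fitness function. Both may depend on time, continuously in the
uniform norms, and they need not be bounded uniformly in time. Let $S$ be the
sum of the $s_i$, each acting on its own site. The solution of $\dot U=SU$
with $U_0=\one$ is a product $U_t=\bigotimes_i u_{i,t}$ of positive,
invertible kernel operators. For constant $S$, it is $e^{tS}$.

Each partition $\cA$ of $N$ into at least two blocks carries a rate
$\varrho_\cA\ge0$ and a recombinator
$$ R_\cA(\xi)\,=\,\xi(X)^{1-|\cA|}\bigotimes_{A\in\cA}\pi_A\xi
   \qquad(\xi(X)\ne0). $$
On positive measures, this is the usual definition. With $R_\cA(0)=0$, it
gives a globally Lipschitz map of $\cM_+(X)$ into itself
\cite[Prop.~1]{BB16}. For other measures, we normalize by the mass instead of
the norm, so that $R_\cA$ is holomorphic.

Let $\bar\varrho$ be the sum of all rates, and let $r_{ij}$ be the sum of the
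rates of the partitions that separate $i$ from $j$. We assume $r_{ij}>0$ for
$i\neq j$, since sites that are never separated can be merged. Put
$$ r_i\,=\,\min_{j\ne i}r_{ij}\qquad\mbox{and}\qquad r\,=\,\min_i r_i . $$

The IPL equation on $\cP(X)$ is
\begin{equation}\label{ipl}
 \dot\omega\,=\,S\omega-(S\omega)(X)\,\omega
   +\sum_\cA\varrho_\cA(R_\cA-\one)(\omega).
\end{equation}
By the transformation of Thompson and McBride \cite{TM}, as used in
\cite{BB}, its solution is $\omega_t=\eta_t/\|\eta_t\|$, where
\begin{equation}\label{red}
 \dot\eta\,=\,S\eta+\sum_\cA\varrho_\cA(R_\cA-\one)(\eta),
 \qquad \eta_0=\omega_0 .
\end{equation}
The linkage disequilibrium between two sites is
$D_{ij}(\xi)=\pi_{\{i,j\}}\xi-(\pi_i\xi\otimes\pi_j\xi)/\xi(X)$. For $S=0$,
marginalization of (\ref{ipl}) gives
$D_{ij}(\omega_t)=e^{-r_{ij}t}D_{ij}(\omega_0)$, so we call $r_{ij}$ its
\emph{neutral rate}.

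\section{Selection and weighted recombinators}\label{weights}

A \emph{weight} is a function $h(x)=\prod_i h_i(x_i)$ with bounded measurable
$h_i\ge0$. With $h_A=\prod_{i\in A}h_i$, define
$$ \pi^h_A\xi\,=\,\pi_A(h_{\overline A}\,\xi),\qquad
   R^h_\cA(\xi)\,=\,\xi(h)^{1-|\cA|}\bigotimes_{A\in\cA}\pi^h_A\xi
   \qquad(\xi(h)\ne0). $$
The map $R^h_\cA$ is homogeneous of degree one, and it does not change when
the $h_i$ are multiplied by positive constants. It fixes each measure in its
domain that is a tensor product over the blocks of $\cA$.

If $W$ is a tensor product of bounded positive kernel operators, one per
site, then $W^*h$ is a weight and $\pi^h_AW\xi=W_A\,\pi_A^{W^*h}\xi$. Hence
\begin{equation}\label{twine}
  R^h_\cA(W\xi)\,=\,W R^{W^*h}_\cA(\xi).
\end{equation}
This identity takes the place of the commutation rule in
\cite[Lemma~5]{BB}.

\begin{prop}\label{anc}
 Let $h_t=U_t^*1$. The solution of $(\ref{red})$ is $\eta_t=U_t\xi_t$, where
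 $\xi_t$ is a positive measure and solves
 \begin{equation}\label{xi}
   \dot\xi\,=\,\sum_\cA\varrho_\cA\bigl(R^{h_t}_\cA-\one\bigr)(\xi),
   \qquad\xi_0=\eta_0 .
 \end{equation}
\end{prop}
{\sc Proof}: On bounded time intervals, $h_t$ is norm continuous and bounded
away from $0$ and $\infty$. So $R^{h_t}_\cA(\xi)=h_t^{-1}R_\cA(h_t\xi)$ is a
uniformly Lipschitz map of $\cM_+(X)$ into itself, and the Picard iteration
for
\begin{equation}\label{picard}
 \xi_t\,=\,e^{-\bar\varrho t}\eta_0+\sum_\cA\varrho_\cA\int_0^t
   e^{-\bar\varrho(t-\tau)}R_\cA^{h_\tau}(\xi_\tau)\dd\tau
\end{equation}
converges within $\cM_+(X)$. By (\ref{twine}), $U_t\xi_t$ solves (\ref{red}),
whose solution is unique. \qed

\smallskip\noindent
{\sc Remark}: For $X=\{0,1\}^2$, view $\xi$ as a matrix and put
$h_i^\perp=(h_i(1),-h_i(0))$. A direct calculation gives
$$ R^h(\xi)-\xi\,=\,-\frac{\det\xi}{\xi(h)}\;h_0^\perp\otimes h_1^\perp . $$
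So $R^h(\xi)\ne R(\xi)$ unless $\xi$ is a product measure or $h$ is constant.
This is why (\ref{old}) fails under selection.

\smallskip
On general site spaces, we shall assume that \emph{one} of the following
conditions holds for some $\kappa\ge1$.
\begin{itemize}
\item[\bf (A)] $\omega_0=f_0\mu$ with a product probability measure $\mu$ and
 $\kappa^{-1}\le f_0\le\kappa$.
\item[\bf (B)] $\sup u_{i,t}^*1\le\kappa\inf u_{i,t}^*1$ for all $i\in N$ and
 $t\ge0$.
\end{itemize}
Condition (A) puts no restriction on $S$, and (B) puts none on $\omega_0$.
Condition (B) holds without selection. It also holds if $S$ is constant and
each $s_i^*$ has an eigenfunction $g_i$ with $0<\inf g_i\le\sup g_i<\infty$,
as one sees by comparing $1$ with multiples of $g_i$.

To treat both cases together, we introduce a Banach space $E$ and a class of
\emph{admissible} weights. In case (A), $E$ consists of the measures $f\mu$
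with $f\in L^\infty(\mu)$, its norm is $\|f\|_\infty$, and $h$ is admissible
if $\mu_i(h_i)=1$ for all $i$. In case (B), $E=\cM(X)$ with the variation
norm, and $h$ is admissible if $\kappa^{-1}\le h_i\le1$ for all $i$. The same
definitions apply on each $X_A$. From now on, we rescale the factors
$h_{i,t}$ of $h_t$ (to mean one or to supremum one, respectively), so that
$h_t$ is admissible and $U_t^*1=c_th_t$ with $c_t>0$. In both cases, and for
admissible $h$,
\begin{equation}\label{norms}
 \nE{\xi\otimes\xi'}=\nE{\xi}\nE{\xi'},\quad\;
 \nE{\pi_A^h\xi}\le\nE{\xi},\quad\;
 \|U_t\xi\|\le c_t\nE{\xi}.
\end{equation}
Call a positive measure $\xi\ne0$ \emph{$K$-regular} if
$\nE{\xi}\le K\xi(h)$ for all admissible $h$. From (\ref{norms}), we read off

\begin{fact}\label{ball}
 Let $\xi$ be $K$-regular with $\nE\xi=1$. On the ball in $E$ of radius
 $1/(2K)$ around $\xi$, all $R^h_\cA$ with admissible $h$ are holomorphic.
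 Their values and their first two derivatives are bounded there in terms of
 $K$ and $n$. \qed
\end{fact}

Throughout Sections~\ref{gen} and \ref{single}, $C$ and $\gamma$ denote
positive constants that depend \emph{only on $n$, $\kappa$ and the
recombination rates}. The same goes for the constants in $O(.)$, and $C$ may
change from line to line.

For finite alphabets, no hypothesis is needed, for the following reason.

\begin{fact}\label{finite}
 Let $X$ be finite, let $\omega_0\in\cP(X)$ be arbitrary, and put
 $\mu=\bigotimes_i\pi_i\omega_0$. For $t>0$, the measures $\xi_t$ and $\mu$
 have the same support.
\end{fact}
{\sc Proof}: The Picard iteration never leaves the support of $\mu$. By
(\ref{picard}), the support of $\xi_t$ increases with $t$, and it contains
that of $R_\cA(\xi_\tau)$ whenever $\tau<t$ and $\varrho_\cA>0$. Applying all
these recombinators in succession turns $\omega_0$ into $\mu$. \qed

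\smallskip
The proofs of Theorems~\ref{general}--\ref{lde} use only Eq.~(\ref{xi}), with
a continuous family of admissible weights, and the relation
$\eta_t=U_t\xi_t$. For finite $X$, we can start them at $t=1$, where $\xi_1$
satisfies the bounds in (A) for some $\kappa$. \emph{These theorems (with
$g=1$ in Theorem~\ref{formula}) thus hold for every initial condition if $X$
is finite.} The constants then also depend on $\omega_0$ and on $S(t)$ for
$t\le1$.

\section{General recombination}\label{gen}

In this section, whenever a site $i$ is fixed, $A$ denotes the block of $\cA$
that contains $i$. We then have
\begin{equation}\label{partner}
 R_\cA^{h_t}(\xi_t)\,=\,\pi_A^{h_t}\xi_t\otimes\sigma_{\cA,t}
 \qquad\mbox{with}\qquad
 \sigma_{\cA,t}\,=\!\bigotimes_{B\in\cA,\,B\ne A}
   \frac{\pi_B^{h_t}\xi_t}{\xi_t(h_t)}\,.
\end{equation}
Seen from site $i$, recombination replaces a part of the genetic background
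by fresh material. We first show that the original background is forgotten at
some exponential rate, and then determine the rate.

\subsection{Approach to a product measure}

Fix $i$ and let $Y=X_{N-\{i\}}$. For $y\in Y$ and $z\in X_{\overline A}$, let
$y^z$ arise from $y$ by substituting $z$ for the coordinates in
$\overline A$. Write $\osc\psi=\sup\psi-\inf\psi$. The next lemma is a form
of Doeblin's classical argument.

\begin{lemma}\label{doeblin}
 Let $\nu_{\cA,t}\in\cP(X_{\overline A})$ and functions $\ell_{\cA,t}$ with
 $K^{-1}\le\ell_{\cA,t}\le K$ be norm continuous in $t$. On bounded real
 functions on $Y$, consider $\dot\psi=\cL_t\psi$ with
 $$ \cL_t\psi(y)\,=\,\sum_\cA\varrho_\cA\int\ell_{\cA,t}(y,z)
    \bigl(\psi(y^z)-\psi(y)\bigr)\,\nu_{\cA,t}({\rm d}z). $$
 The propagator consists of Markov kernels, and
 $\osc\psi_t\le C'e^{-\gamma't}\osc\psi_0$, where $C',\gamma'>0$ depend only
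 on $K$, $n$ and the rates.
\end{lemma}
{\sc Proof}: Put $J_{\cA,t}\psi(y)=\int\psi(y^z)\,\nu_{\cA,t}({\rm d}z)$ and
$\Lambda=K\bar\varrho$. Then
$\cL_t+\Lambda\ge K^{-1}\varrho_\cA J_{\cA,t}\ge0$ for each $\cA$, and
$\cL_t1=0$. This gives the Markov property.

Choose partitions $\cA_1,\dots,\cA_n$ of positive rate such that every
$j\ne i$ is separated from $i$ by one of them. The operator $J_{\cA,t}$
removes the dependence of a function on the coordinates in $\overline A$, and
it creates no new dependence. So $J_{\cA_1,t_1}\cdots J_{\cA_n,t_n}$ maps
every function to a constant. The propagator over a time interval of length
one is $e^{-\Lambda}$ times the time-ordered exponential series of
$\cL_t+\Lambda$, all of whose terms are positive. The term of order $n$ shows
that its kernel dominates a fixed probability measure times
$\epsilon=e^{-\Lambda}K^{-n}\prod_k\varrho_{\cA_k}/n!$. It therefore
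contracts the oscillation by the factor $1-\epsilon$. \qed

\begin{prop}\label{coarse}
 Assume {\rm (A)} or {\rm (B)}. There is a positive product measure $p$ with
 $\nE{\xi_t-p}\le Ce^{-\gamma t}$. The measures $\xi_t$ and $p$ are
 $C$-regular, with norms between $1/C$ and $C$. In case {\rm (A)}, their
 densities lie between $1/C$ and $C$.
\end{prop}
{\sc Proof}: It suffices to show that $\xi_t$ is $C$-regular and lies within
$Ce^{-\gamma t}\nE{\xi_t}$ of some product measure. Indeed, product measures
are fixed by all recombinators, so that Fact~\ref{ball} gives
\begin{equation}\label{speed}
 \nE{R^h_\cA(\xi_t)-\xi_t}\,\le\,Ce^{-\gamma t}\nE{\xi_t}
\end{equation}
for all $\cA$ and all admissible $h$. (For $t\le C$, regularity alone is
enough.) By (\ref{xi}) and Gronwall's inequality, $\nE{\xi_t}$ stays between
$1/C$ and $C$, and $\xi_t$ converges at rate $\gamma$. The limit is a product
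measure, by (\ref{speed}) for the partition into singletons.

\smallskip
\emph{Case} (A). Let $m_t=h_t\mu$, which is a product probability measure.
For a function $f$, let $f_B$ be its $m_t$-average over the coordinates
outside $B$. In terms of densities, (\ref{xi}) reads
$$ \dot f\,=\,\sum_\cA\varrho_\cA\Bigl(m_t(f)^{1-|\cA|}
    \prod_{B\in\cA}f_B-f\Bigr). $$
Consider the maximal solution among the bounded measurable functions with
positive infimum. Fix $i$ and $u,v\in X_i$, and put
$\psi_t(y)=f_t(u,y)/f_t(v,y)$. The quotient rule gives $\dot\psi=\cL_t\psi$,
where $\nu_{\cA,t}=\pi_{\overline A}\,m_t$ and
$$ \ell_{\cA,t}(y,z)\,=\,\frac{f(v,y^z)}{f(v,y)}
    \prod_{B\ne A}\frac{f_B(y)}{m_t(f)}\,. $$
On compact subintervals of the interval of existence, Lemma~\ref{doeblin}
applies with some $K$, and the Markov property yields $\psi_t\le\kappa^2$.
Changing one coordinate at a time, we get
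$\sup f_t\le\kappa^{2(n+1)}\inf f_t$. Thus $|\dot f|\le Cf$, the solution is
global, and $\xi_t=f_t\mu$ is $C$-regular. Moreover, we now know that
$1/C\le\ell_{\cA,t}\le C$, so $\osc\psi_t\le Ce^{-\gamma t}$.

Fix $o\in X$. Passing from $o$ to $x$ one coordinate at a time expresses
$f_t(x)/f_t(o)$ as a product of $n+1$ values of such functions $\psi_t$, with
$(u,v)=(x_i,o_i)$. If each of them is evaluated at the background given by
$o$ instead, we obtain a product function, and the error is at most
$Ce^{-\gamma t}$.

\smallskip
\emph{Case} (B). Here, every positive measure is $\kappa^{n+1}$-regular. Fix
$i$ and $T>0$, and define operators on functions on $Y$ by
$$ H_{\cA,t}\,\phi(y)\,=\,h_{\overline A,t}(y)\int\phi(y^z)\,
   \sigma_{\cA,t}({\rm d}z). $$
They also act on functions on $X$, with $x_i$ as a parameter. By
(\ref{partner}), $\xi_t(H_{\cA,t}\phi)=R_\cA^{h_t}(\xi_t)(\phi)$. So
$\xi_t(\phi_t)$ is constant on $[0,T]$ if $\phi_t$ solves the backward
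equation
$$ -\dot\phi_t\,=\,\sum_\cA\varrho_\cA(H_{\cA,t}-\one)\phi_t,
   \qquad\phi_T=\phi . $$
Let $\chi_t>0$ be the solution for $\phi=1$, which is a function on $Y$. Each
$H_{\cA,t}$ preserves the closed convex cone of those non-negative functions
that change by a factor of at most $\kappa$ when one coordinate is changed.
By the time-ordered exponential series, $\chi_t$ lies in this cone. For fixed
$x_i$, the quotient $\psi_t=\phi_t/\chi_t$ solves $-\dot\psi=\cL_t\psi$ with
$$ \nu_{\cA,t}\,=\,\frac{\sigma_{\cA,t}}{\|\sigma_{\cA,t}\|},\qquad
   \ell_{\cA,t}(y,z)\,=\,h_{\overline A,t}(y)\,\|\sigma_{\cA,t}\|\,
   \frac{\chi_t(y^z)}{\chi_t(y)}\,. $$
As $\sigma_{\cA,t}(h_{\overline A,t})=1$, we have
$1\le\|\sigma_{\cA,t}\|\le\kappa^n$. Lemma~\ref{doeblin} thus applies in
reversed time, with $K=\kappa^{2n}$. Let $\lambda\in\cP(Y)$ be the resulting
Markov kernel, evaluated at some fixed point of $Y$. For real $\phi$ with
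$|\phi|\le1$, we get
$$ \Bigl|\psi_0(x_i,y)-\int\phi(x_i,y')\,\lambda({\rm d}y')\Bigr|
   \,\le\,Ce^{-\gamma T}. $$
Since $\xi_T(\phi)=\xi_0(\chi_0\psi_0)$ and $\|\xi_T\|=\xi_0(\chi_0)$, this
means
$$ \|\xi_T-\pi_i(\chi_0\xi_0)\otimes\lambda\|\,\le\,Ce^{-\gamma T}\|\xi_T\|. $$
So $\bar\xi=\xi_T/\|\xi_T\|$ is within $Ce^{-\gamma T}$ of
$\pi_i\bar\xi\otimes\pi_{N-\{i\}}\bar\xi$. Projecting this estimate to the
sites $i,\dots,n$ and summing over $i$, we find that $\bar\xi$ is within
$Ce^{-\gamma T}$ of $\bigotimes_i\pi_i\bar\xi$. \qed

\subsection{Rates and equilibria}

Write $p=\bigotimes_ip_i$ with positive factors, and put
$W_t=U_t/\|\eta_t\|$. Since $\|\eta_t\|=c_t\,\xi_t(h_t)\ge c_t/C$,
Eq.~(\ref{norms}) shows that
\begin{equation}\label{W}
 \omega_t\,=\,W_t\xi_t\qquad\mbox{and}\qquad
 \|W_t\xi\|\le C\nE\xi\quad\mbox{for all }\xi\in E .
\end{equation}
This carries estimates from $\xi_t$ to $\omega_t$, however large $S$ may be.

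\begin{theorem}\label{general}
 Assume {\rm (A)} or {\rm (B)}. Then $\nE{\xi_t-p}\le Ce^{-rt}$, and the
 solution of $(\ref{ipl})$ satisfies
 $$ \Bigl\|\,\omega_t-\bigotimes_{i\in N}
    \frac{u_{i,t}\,p_i}{\|u_{i,t}\,p_i\|}\Bigr\|\,\le\,Ce^{-rt}. $$
 For $i\neq j$, one has
 \begin{equation}\label{pair}
  \|D_{ij}(\omega_t)\|\,\le\,C\exp\bigl(-t\min\{r_{ij},\,r_i+r_j\}\bigr),
 \end{equation}
 with an additional factor $1+t$ if $r_{ij}=r_i+r_j$.
\end{theorem}
{\sc Proof}: Define projections that act on site $k$ only by
$$ e_{k,t}\,\xi\,=\,\frac{p_k}{p_k(h_{k,t})}\otimes\pi^{h_t}_{N-\{k\}}\xi,
   \qquad d_k\,=\,\one-e_{k,0}. $$
They are bounded by $C$, because $p$ is $C$-regular. Projections at different
sites commute, while $e_{k,t}\,e_{k,\tau}=e_{k,\tau}$. So all finite products
of the $e_{k,t}$ are bounded by one constant, and
\begin{equation}\label{ed}
  \one-e_{k,t}\,=\,(\one-e_{k,t})\,d_k .
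\end{equation}
Put $v_i=d_i\xi_t$ and $v_{ij}=d_id_j\xi_t$. As $d_ip=0$,
Proposition~\ref{coarse} gives $\nE{v_i}\le Ce^{-\gamma t}$.

Fix $i$ and let $\Pi_{A,t}=\prod_{k\notin A}e_{k,t}$. By
Proposition~\ref{coarse}, the linear map
$M_{\cA,t}\,v=\pi_A^{h_t}v\otimes\sigma_{\cA,t}$ equals
$\Pi_{A,t}+O(e^{-\gamma t})$ in operator norm. Eq.~(\ref{partner}) gives
$d_iR_\cA^{h_t}(\xi_t)=M_{\cA,t}v_i$, and also
$d_id_jR_\cA^{h_t}(\xi_t)=M_{\cA,t}v_{ij}$ if $j\in A$. If $j\notin A$, the
two projections act on different tensor factors of $R_\cA^{h_t}(\xi_t)$, and
the result has norm at most $C\nE{v_i}\nE{v_j}$. Consequently,
$$ \dot v_{ij}\,=\,-r_{ij}v_{ij}+\sum_{\cA:\,j\in A}\varrho_\cA
   (M_{\cA,t}-\one)v_{ij}+O\bigl(\nE{v_i}\nE{v_j}\bigr). $$
The propagator of $\sum_{\cA:\,j\in A}\varrho_\cA(\Pi_{A,t}-\one)$ is an
average of products of the $e_{k,t}$, so it is bounded by $C$. An integrable
perturbation does not affect this, and we obtain
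\begin{equation}\label{vij}
 \nE{v_{ij}(t)}\,\le\,Ce^{-r_{ij}t}+C\int_0^te^{-r_{ij}(t-\tau)}
   \nE{v_i(\tau)}\nE{v_j(\tau)}\dd\tau .
\end{equation}
Next, we have $\dot v_i=\sum_\cA\varrho_\cA(M_{\cA,t}-\one)v_i$. Telescoping
and (\ref{ed}) give $\nE{(\Pi_{A,t}-\one)v_i}\le C\sum_{j\ne i}\nE{v_{ij}}$.
Since $v_i\to0$, it follows that
\begin{equation}\label{vi}
 \nE{v_i(t)}\,\le\,C\int_t^\infty\Bigl(\sum_{j\ne i}\nE{v_{ij}(\tau)}
   +e^{-\gamma\tau}\nE{v_i(\tau)}\Bigr)\dd\tau .
\end{equation}

Suppose that $v_i=O(e^{-at})$ with $0<a<r_i$, and put
$a'=\min\{a+\gamma/2,\,r_i\}$. Then (\ref{vij}) gives $v_{ij}=O(e^{-a't})$
for all $j\neq i$, and (\ref{vi}) gives $v_i=O(e^{-a't})$. After a bounded
number of steps, we arrive at $v_i=O(e^{-r_it})$. By (\ref{vij}),
$\nE{v_{ij}}$ then obeys the bound claimed in (\ref{pair}).

In particular, $\xi_t$ is within $Ce^{-rt}$ of the product measure
$\prod_ke_{k,0}\,\xi_t$. So (\ref{speed}) holds with $r$ in place of
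$\gamma$, and $\nE{\xi_t-p}\le Ce^{-rt}$ follows by integration. By
(\ref{W}), $\|\omega_t-W_tp\|\le Ce^{-rt}$, and normalizing $W_tp$ at most
doubles this error.

Finally, let $\tilde\omega_i=u_{i,t}p_i/\|u_{i,t}p_i\|$. Then
$W_te_{i,t}\xi=\tilde\omega_i\otimes\pi_{N-\{i\}}W_t\xi$ for all $\xi$.
Multiplying out, one verifies
\begin{align*}
 D_{ij}(\omega_t)\,=\;&\pi_{\{i,j\}}W_t(\one-e_{i,t})(\one-e_{j,t})\xi_t\\
  &-\pi_iW_t(\one-e_{i,t})\xi_t\otimes\pi_jW_t(\one-e_{j,t})\xi_t .
\end{align*}
By (\ref{W}) and (\ref{ed}), the norm of this is at most
$C\bigl(\nE{v_{ij}}+\nE{v_i}\nE{v_j}\bigr)$, which proves (\ref{pair}). \qed

\smallskip
The case $S=0$ shows that the exponents $r$ and $r_{ij}$ are optimal.
Proposition~\ref{slow} will show the same for $r_i+r_j$.

\begin{coro}\label{equi}
 Let $X$ be finite and $S$ constant. Every solution of $(\ref{ipl})$
 converges to an equilibrium $\nu_0\otimes\dots\otimes\nu_n$, where
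 $\nu_i\in\cP(X_i)$ is an eigenvector of $s_i$. If all $s_i$ are irreducible,
 the product of their Perron--Frobenius vectors attracts all of $\cP(X)$.
\end{coro}
{\sc Proof}: By Theorem~\ref{general} and Fact~\ref{finite}, we only need to
consider $e^{ts_i}p_i$. Restrict $s_i$ to the letters that are accessible
from the support of $p_i$, and let $\lambda$ be the largest real part of an
eigenvalue of the restriction. Adding a multiple of $\one$ makes this matrix
non-negative. By the Perron--Frobenius theorem, $\lambda$ is thus an
eigenvalue, and it is the only one with this real part. As $e^{s_i}p_i$ is
strictly positive on the accessible letters, $e^{-\lambda t}\|e^{ts_i}p_i\|$
is bounded away from zero. The Jordan decomposition now gives
$e^{ts_i}p_i=t^ke^{\lambda t}(v+o(1))$ for some $k\ge0$ and some eigenvector
$v\neq0$, which must be non-negative. In the irreducible case, $v$ is unique
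up to a factor. \qed

\section{Single crossovers}\label{single}

Let $L=\{\frac12,\dots,\frac{2n-1}2\}$ be the set of links between
neighbouring sites. A set $G\subset L$ cuts $N$ into intervals, and $R^h_G$
denotes the weighted recombinator of this partition, with
$R^h_\varnothing=\one$. We now assume that the only partitions with positive
rate are those of the single links $\alpha$, with rates $\varrho_\alpha>0$.
Then $r=\min_\alpha\varrho_\alpha$. We say that a measure \emph{splits at}
$\alpha$ if it is the tensor product of a measure on the sites to the left of
$\alpha$ and one on the sites to the right.

\subsection{Variation of constants}

Fix an admissible weight $g$, for instance $g=1$. For $q\in\CC^L$, define
maps on $\{\xi\in E\mid\xi(g)\ne0\}$ by
$$ \varphi_q\,=\sum_{G\subset L}\;\prod_{\alpha\notin G}q_\alpha
   \prod_{\beta\in G}(1-q_\beta)\;R^g_G,\qquad
   T^g_G\,=\sum_{H\supset G}(-1)^{|H-G|}R^g_H . $$
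For $q_\alpha(t)=e^{-\varrho_\alpha t}$, the coefficients of $\varphi_{q(t)}$
are the $a_G(t)$ of (\ref{old}). For $g=1$, the $T_G^g$ are the operators
$T_G$ of \cite{BB}. Expanding the coefficients gives
\begin{equation}\label{moebius}
 \varphi_q\,=\sum_{G\subset L}q^{L-G}\,T^g_G\qquad\mbox{with}\qquad
 q^{L-G}=\prod_{\alpha\notin G}q_\alpha .
\end{equation}
Products and inverses of vectors $q$ are taken componentwise. If
$q_\alpha=z$ and all other components are $1$, then $\varphi_q$ is the map
$\varphi_{\alpha,z}=z\one+(1-z)R^g_\alpha$. The next lemma is
\cite[Props.~4 and 6]{BB} with complex parameters, and its proof follows the
same idea.

\begin{lemma}\label{group}
 The maps $\varphi_q$ preserve $\xi(g)$ and fix product measures. They
 satisfy $\varphi_{q'}\circ\varphi_q=\varphi_{q'q}$ and
 $T_G^g\circ\varphi_q=q^{L-G}\,T^g_G$.
\end{lemma}
{\sc Proof}: The first statement holds for each $R^g_G$, and the coefficients
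of $\varphi_q$ sum to $1$. By homogeneity, we may now assume $\xi(g)=1$. The
weighted marginal of $R_G^g(\xi)$ to the left of $\alpha$ depends only on the
part of $G$ to the left of $\alpha$, and likewise on the right. The
coefficients factorize over the links, and the two possible factors at each
link add up to $1$. Taking the two marginals of $\varphi_q(\xi)$ and
multiplying them thus shows that $R_\alpha^g\circ\varphi_q$ is $\varphi_q$
with $q_\alpha$ set to $0$. Since $\varphi_q$ is affine in $q_\alpha$,
composition with $\varphi_{\alpha,z}$ multiplies $q_\alpha$ by $z$. So each
$\varphi_{q'}$ is a composition of such one-link maps, and the product rule
follows. The last identity results from it by comparing the coefficients of
the monomials in $q'$, with the help of (\ref{moebius}). \qed

\smallskip
In particular, $\varphi_q(\xi)$ splits at $\alpha$ if $q_\alpha=0$, and
$T_G^g$ vanishes on measures that split at some $\alpha\notin G$.

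If no component of $q$ vanishes, $\varphi_q$ is biholomorphic with inverse
$\varphi_{1/q}$. We can therefore write $\xi_t=\varphi_{q(t)}(\zeta_t)$ with
a unique real measure $\zeta_t$. Since
$q_\alpha\,\partial\varphi_q/\partial q_\alpha=(\one-R^g_\alpha)\circ\varphi_q$,
Eq.~(\ref{xi}) turns into
\begin{equation}\label{zeta}
 \dot\zeta\,=\,\sum_{\alpha\in L}\varrho_\alpha\,
   F_\alpha\bigl(q(t),\zeta,h_t\bigr),
\end{equation}
where, with ${\rm D}$ for the derivative in $E$,
$$ F_\alpha(q,\zeta,h)\,=\,{\rm D}\varphi_{1/q}\bigl(\varphi_q(\zeta)\bigr)\,
   V_\alpha\bigl(\varphi_q(\zeta)\bigr),\qquad
   V_\alpha\,=\,R_\alpha^h-R_\alpha^g . $$
The factor ${\rm D}\varphi_{1/q}$ has a pole in each variable, so one might
expect the right-hand side of (\ref{zeta}) to grow like $e^{\bar\varrho t}$.
In fact, all poles cancel, and a zero is left over.

\begin{lemma}\label{key}
 There is a $\delta\ge1/C$ such that
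 $$ \nE{F_\alpha(q,\zeta,h)}\,\le\,C\,|q_\alpha|\,\nE{\zeta-p} $$
 whenever $\nE{\zeta-p}<\delta$, the weight $h$ is admissible, and
 $0<|q_\beta|\le1$ for all $\beta$.
\end{lemma}
{\sc Proof}: Let $\Delta$ be the polydisc given by $|q_\beta|<2$ for all
$\beta$. For $q\in\Delta$, the map $\varphi_q$ fixes $p$, and it is
$C$-Lipschitz on the ball around $p$ that Fact~\ref{ball} provides after
scaling. Choose $\delta$ so that $\varphi_q(\zeta)$ stays in this ball. Then
$F_\alpha\prod_\beta q_\beta$ is a holomorphic function of $q\in\Delta$. On
the torus where all $|q_\beta|=1$, the asserted estimate holds because
$V_\alpha(p)=0$. By the maximum principle, it remains to show that the
Laurent series of $F_\alpha/q_\alpha$ contains no negative powers. This can
be checked for one variable at a time.

So, let $z=q_\beta$ vary, and keep the other components fixed and non-zero.
Let $q'$ be $q$ with $q_\beta$ replaced by $1$. Put
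$\zeta'=\varphi_{q'}(\zeta)$ and $\xi(z)=\varphi_{\beta,z}(\zeta')$, and let
$\Gamma=\one-R^g_\beta$. Since
$\varphi_{\beta,1/z}=R^g_\beta+z^{-1}\Gamma$, the chain rule gives
$$ F_\alpha\,=\,{\rm D}\varphi_{1/q'}(\zeta')\,
   \Bigl({\rm D}R^g_\beta(\xi(z))+z^{-1}{\rm D}\Gamma(\xi(z))\Bigr)V(z),
   \qquad V(z)=V_\alpha(\xi(z)). $$
The first factor is independent of $z$. The measure
$\xi(0)=\xi'\otimes\xi''$ splits at $\beta$, and $\Gamma$ vanishes on all
measures in its domain that split at $\beta$.

Let $\beta\ne\alpha$, say $\alpha<\beta$. For either of the two weights, the
recombinator at $\alpha$ acts on $\xi'$ and leaves $\xi''$ alone. Thus
$V(0)=v\otimes\xi''$ for some $v$, and the line $\xi(0)+\CC\,V(0)$ consists
of measures that split at $\beta$. It follows that
${\rm D}\Gamma(\xi(0))V(0)=0$, so $F_\alpha$ is bounded as $z\to0$.

Now, let $\beta=\alpha$. Both recombinators fix $\xi(0)$, whence $V(z)$ is of
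order $z$. Moreover, $R^g_\alpha(\xi(z))=\xi(0)$, so that
$\xi(0)+V(z)=R^h_\alpha(\xi(z))$ splits at $\alpha$. Thus $\Gamma$ vanishes
at both $\xi(0)$ and $\xi(0)+V(z)$. By Taylor's formula,
${\rm D}\Gamma(\xi(0))V(z)$ is of order $z^2$, and the same is then true of
${\rm D}\Gamma(\xi(z))V(z)$. So $F_\alpha$ is of order $z$, as required. \qed

\smallskip
We can now extend Eq.~(\ref{old}).

\begin{theorem}\label{formula}
 Assume {\rm (A)} or {\rm (B)}, and let $g$ be an admissible weight. For
 single crossovers, the solution of $(\ref{red})$ is
 $$ \eta_t\,=\,U_t\sum_{G\subset L}a_G(t)\,R^g_G(\zeta_t)
    \,=\,U_t\sum_{G\subset L}b_G(t)\,T^g_G(\zeta_t), $$
 where $\zeta_0=\eta_0$ and $\zeta_t$ converges to a real measure
 $\zeta_\infty$ with
 $$ \nE{\zeta_t-\zeta_\infty}\,\le\,Ce^{-rt}
    \qquad\mbox{and}\qquad R^g_L(\zeta_\infty)=p . $$
\end{theorem}
{\sc Proof}: The two representations follow from the definition of $\zeta_t$
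and from (\ref{moebius}). For $t\ge t_0$, the measure
$\tilde\zeta_t=\varphi_{1/q(t-t_0)}(\xi_t)$ starts at $\xi_{t_0}$ and solves
\begin{equation}\label{shifted}
 \frac{\rm d}{{\rm d}t}\,\tilde\zeta\,=\,\sum_{\alpha\in L}\varrho_\alpha\,
   F_\alpha\bigl(q(t-t_0),\tilde\zeta,h_t\bigr).
\end{equation}
By Lemma~\ref{key}, the right-hand side has norm at most
$C\nE{\tilde\zeta-p}\sum_\alpha\varrho_\alpha e^{-\varrho_\alpha(t-t_0)}$ as
long as $\nE{\tilde\zeta-p}<\delta$. The sum has integral $n$ over
$[t_0,\infty)$. By Gronwall's inequality, there is an open ball $\mathcal B$
around $p$, of radius at least $1/C$ and independent of $t_0$, such that all
solutions of (\ref{shifted}) that start in $\mathcal B$ stay within
$\delta/2$ of $p$. These solutions converge, with error at most
$Ce^{-r(t-t_0)}$.

By Proposition~\ref{coarse}, we have $\xi_{t_0}\in\mathcal B$ for some
$t_0\le C$. As $\zeta_t=\varphi_{1/q(t_0)}(\tilde\zeta_t)$, Fact~\ref{ball}
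gives the claimed estimate for $t\ge t_0$. For $t\le t_0$, it holds because
the regularity of $\xi_t$ implies $\nE{\zeta_t}\le C$. Finally, letting
$t\to\infty$ in $\xi_t=\varphi_{q(t)}(\zeta_t)$ yields
$p=R_L^g(\zeta_\infty)$. \qed

\smallskip
Without selection, (B) holds and $h_t=1$. For $g=1$, we then have
$V_\alpha=0$ and $\zeta_t\equiv\eta_0$, which brings us back to
\cite[Thms.~2 and 4]{BB}.

\subsection{Linkage disequilibria}

Lemma~\ref{group} and Theorem~\ref{formula} give
$T^g_G(\xi_t)=b_G(t)\bigl(T_G^g(\zeta_\infty)+O(e^{-rt})\bigr)$. The
observable quantities, however, are the unweighted disequilibria of
$\omega_t$. They inherit all of these rates.

\begin{theorem}\label{lde}
 Assume {\rm (A)} or {\rm (B)}. For single crossovers, the solution of
 $(\ref{ipl})$ satisfies
 $$ \|T_G(\omega_t)\|\,\le\,C\exp\Bigl(-t\sum_{\alpha\notin G}
    \varrho_\alpha\Bigr)\qquad\mbox{and}\qquad
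    \|D_{ij}(\omega_t)\|\,\le\,Ce^{-r_{ij}t} $$
 for all $G\subset L$, all $i\ne j$ and all $t\ge0$.
\end{theorem}
{\sc Proof}: Take $t_0$ and $\tilde\zeta_t$ from the previous proof. For
$t\le t_0$, there is nothing to show. Fix $t\ge t_0$ and put
$\nu(q)=W_t\,\varphi_q(\tilde\zeta_t)$ for $q\in\Delta$, so that
$\omega_t=\nu(q(t-t_0))$. By (\ref{W}) and the choice of $\delta$,
$$ \|\nu(q)\|\le C\qquad\mbox{and}\qquad
   |\nu(q)(X)|\,=\,\frac{|\varphi_q(\tilde\zeta_t)(h_t)|}{\xi_t(h_t)}
   \,\ge\,\frac1C\,. $$
Hence $q\mapsto T_G(\nu(q))$ is holomorphic on $\Delta$ and bounded by $C$.
If $q_\alpha=0$, then $\nu(q)$ splits at $\alpha$, because $W_t$ is a tensor
product. So $T_G(\nu(q))$ vanishes whenever $q_\alpha=0$ for some
$\alpha\notin G$, and it is divisible by $q^{L-G}$. The maximum principle
gives $\|T_G(\nu(q))\|\le C|q^{L-G}|$ on the closed unit polydisc, which is
the first claim. The second follows in the same way, since $D_{ij}$ vanishes
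on measures that split at a link between $i$ and $j$. \qed

\smallskip\noindent
{\sc Remark}: The exponents are optimal, as
$T_G(\omega_t)=b_G(t)\,T_G(\omega_0)$ for $S=0$. Under (A), or for finite
$X$, Theorems~\ref{general}--\ref{lde} also apply when the $w_i$ depend
continuously on the population, because inserting the solution makes them
functions of time. An example is diploid selection with arbitrary dominance
and no epistasis, where
$w_i(x)=\int\hat w_i(x,y)\,(\pi_i\omega)({\rm d}y)$ with a bounded function
$\hat w_i$.

\subsection{Linearization}

Now, let $S$ be constant, and let $g\neq0$ be a weight with
$s_i^*g_i=\lambda_ig_i$ for all $i$. By (\ref{twine}), $e^{tS}$ commutes with
all $R^g_G$. We work on one of the following two domains $\cD$.
\begin{itemize}
\item[(a)] $\cD$ consists of the measures $f\mu$, where $\mu$ is any product
 probability measure with $\mu(g)>0$ and $0<\inf f\le\sup f<\infty$.
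\item[(b)] $\cD=\cM_+(X)-\{0\}$, provided that $\inf g>0$.
\end{itemize}
Up to normalization, each $\eta_0\in\cD$ falls under (A) or (B),
respectively, and $g$ is admissible after rescaling. Since our equations are
homogeneous, Theorem~\ref{formula} defines a map
\begin{equation}\label{wave}
 \Omega(\eta_0)\,:=\,\zeta_\infty\,=\,\lim_{t\to\infty}\,
   \sum_{G\subset L}b_G(t)^{-1}\,T_G^g\bigl(e^{-tS}\eta_t\bigr)
\end{equation}
on $\cD$. The limit also exists in the variation norm, so it does not depend
on the choice of $\mu$. Conjugating two flows by such a limit is the method
of wave operators, compare \cite{Nelson}. Weighting by a left eigenvector is
familiar from the ancestor distribution of mutation-selection models
\cite{HRWB}.

\begin{theorem}\label{conj}
 The set $\cD$ is forward invariant under $(\ref{red})$. The map $\Omega$ is
 injective on $\cD$ and fixes the product measures. Near each point, it
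 extends to a biholomorphic map between open subsets of $E$. For all
 $\eta_0\in\cD$ and $t\ge0$,
 \begin{equation}\label{exact}
  \Omega(\eta_t)\,=\,e^{tS}\sum_{G\subset L}a_G(t)\,
   R_G^g\bigl(\Omega(\eta_0)\bigr).
 \end{equation}
 The measures $\nu_G(t)=T^g_G(\Omega(\eta_t))$ together determine $\eta_t$,
 and they solve the decoupled linear equations
 $$ \dot\nu_G\,=\,\Bigl(S-\sum_{\alpha\notin G}\varrho_\alpha\Bigr)\nu_G . $$
\end{theorem}
{\sc Proof}: Invariance is clear in case (b). In case (a),
Proposition~\ref{coarse} places $\eta_t$ between two positive multiples of
the product measure $e^{tS}\mu$, and $(e^{tS}\mu)(g)$ is a positive multiple
of $\mu(g)$. If $\eta_0$ is a product measure, then $\zeta_t=\xi_t=\eta_0$
for all $t$. As $e^{tS}$ commutes with $\varphi_q$, Lemma~\ref{group} gives
$$ \Omega(\eta_t)\,=\lim_{\tau\to\infty}\varphi_{1/q(\tau)}
   \bigl(e^{-\tau S}\eta_{t+\tau}\bigr)
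   \,=\lim_{\tau\to\infty}e^{tS}\varphi_{q(t)}(\zeta_{t+\tau})
   \,=\,e^{tS}\varphi_{q(t)}\bigl(\Omega(\eta_0)\bigr). $$
This is (\ref{exact}). Applying $T^g_G$ yields
$\nu_G(t)=b_G(t)\,e^{tS}\nu_G(0)$, while (\ref{moebius}) gives
$\sum_G\nu_G(t)=\Omega(\eta_t)$.

Fix $\eta_0$, and choose any $t_0$ with $\xi_{t_0}\in\mathcal B$. Let $\Psi$
map an initial value in $\mathcal B$ to the limit of the corresponding
solution of (\ref{shifted}). As a uniform limit of holomorphic maps, $\Psi$
is holomorphic. By Lemma~\ref{key} and Cauchy's estimate, the derivative of
$F_\alpha$ with respect to $\zeta$ has norm at most $C|q_\alpha|$ within
distance $\delta/2$ of $p$. So the Lipschitz constant of (\ref{shifted}) is
integrable over $[t_0,\infty)$. Gronwall's inequality, used backward in time,
shows that $\Psi$ is injective. For the same reason, the propagator of the
variational equation and its inverse both converge, so that ${\rm D}\Psi$ is
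invertible. Near $\eta_0$, the map $\Omega$ is the time-$t_0$ map of
(\ref{xi}), followed by $\Psi$ and then by $\varphi_{1/q(t_0)}$. All three
are locally biholomorphic.

Finally, let $\Omega(\eta_0)=\Omega(\eta_0')$. Then $\xi_t$ and $\xi_t'$ have
the same limit $p=R_L^g(\Omega(\eta_0))$. In case (a), both reference
measures lie between positive multiples of $p$, so they define the same space
$E$, with equivalent norms. For large $t_0$, both $\xi_{t_0}$ and
$\xi'_{t_0}$ thus lie in $\mathcal B$, and they agree by the injectivity of
$\Psi$. Backward uniqueness for (\ref{xi}) gives $\eta_0=\eta'_0$. \qed

\smallskip\noindent
{\sc Remark}: For finite $X$, a suitable $g$ always exists by the
Perron--Frobenius theorem, and the domain (a) contains all strictly positive
measures. By Fact~\ref{finite}, any other solution is, for $t>0$, strictly
positive on a product of smaller alphabets that mutation does not leave.
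Theorem~\ref{conj} then applies to the restricted model, so every solution is
covered. For irreducible mutation, we may use (b), and one map $\Omega$
serves for the entire cone. No condition on resonances or on spectral gaps is
needed.

\section{Two counterexamples}\label{examples}

The first example shows that Theorem~\ref{lde} does not extend to double
crossovers, and that the exponent $r_i+r_j$ in (\ref{pair}) cannot be
increased in general. Let $X=\{-1,1\}^4$, without mutation and with fitness
$\varepsilon(x_1+x_2)$, where $\varepsilon>0$. Let $\{\{0,1\},\{2,3\}\}$ have
rate $\varrho>2$, let $\{\{0,3\},\{1,2\}\}$ have rate $1$, and let all other
rates vanish. Then $r_{03}=\varrho$ and $r_0+r_3=2$.

\begin{prop}\label{slow}
 In this model, let $\omega_0$ have the density
 $(1+\frac12x_0x_1)(1+\frac12x_2x_3)$ with respect to the uniform
 distribution $\mu$. Then
 $$ \liminf_{t\to\infty}\,e^{(2+4\varepsilon)t}\,\|D_{03}(\omega_t)\|\,>\,0 . $$
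\end{prop}
{\sc Proof}: Under $h_t\mu$, the variables $x_0$ and $x_3$ have mean $0$,
while $x_1$ and $x_2$ have mean $m=\tanh(\varepsilon t)$. Denote averages
with respect to $h_t\mu$ by a bar. The ansatz
$$ f_t\,=\,\bigl(1+x_0u_t(x_1)\bigr)\bigl(1+x_3u_t(x_2)\bigr)
   +x_0x_3\,v_t(x_1,x_2) $$
for the density of $\xi_t$ has $\bar f_t=1$, and it turns (\ref{xi}) into
$$ \dot u\,=\,\bar u-u,\qquad
   \dot v\,=\,\bar v-(\varrho+1)v+(u(x_1)-\bar u)(u(x_2)-\bar u). $$
The first equation gives $u_t(x)-\bar u_t=\frac12e^{-t}(x-m)$. Writing
$v=z_0+z_1(y_1+y_2)+z_2\,y_1y_2$ with $y_k=x_k-m$, we obtain
\begin{align*}
 \dot z_2&=-(\varrho+1)z_2+\tfrac14e^{-2t},\\
 \dot z_1&=-(\varrho+1)z_1+\dot m\,z_2,\\
 \dot z_0&=-\varrho\, z_0+2\dot m\,z_1,
\end{align*}
with zero initial values. All $z_k$ are non-negative, and
$\dot m\ge\varepsilon e^{-2\varepsilon t}$. Integrating over $[t-1,t]$, we
find in turn that $z_2$, $z_1$ and $z_0$ are bounded below, for $t\ge3$, by
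positive multiples of $e^{-2t}$, $e^{-(2+2\varepsilon)t}$ and
$e^{-(2+4\varepsilon)t}$. Finally, $z_0$ is the covariance of $x_0$ and $x_3$
under $\omega_t=f_th_t\mu$, so $\|D_{03}(\omega_t)\|\ge z_0$. \qed

\smallskip
The second example shows that, on infinite site spaces, a solution need not
approach linkage equilibrium at all if we assume neither (A) nor (B). Take
two sites with $X_0=X_1=\{0,1,2,\dots\}$ and recombination rate
$\varrho=\frac1{100}$. Let each letter $k\ge1$ have fitness $\frac12$ and
mutate to $k-1$ at rate $1$. The letter $0$ has fitness $0$ and does not
mutate.

\begin{prop}\label{never}
 In this model, $\limsup_{t\to\infty}\|D_{01}(\omega_t)\|\ge\frac1{10}$ for a
 dense $G_\delta$ set of initial conditions in $\cP(X)$.
\end{prop}
{\sc Proof}: The set of all $\omega_0$ with
$\|D_{01}(\omega_t)\|>\frac1{10}$ for some $t>T$ is open. By Baire's theorem,
it suffices to show, for each $T$, that its closure contains every
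$\nu\in\cP(X)$ that is supported on a square $\{0,\dots,M\}^2$.

First, adjoin to $\{0,\dots,M\}$ a letter $\infty$ which has fitness
$\frac12$ and does not mutate, and start from
$(1-\varepsilon)\nu+\varepsilon\delta_{(\infty,\infty)}$. Let $a$ be the
$\eta_t$-mass of $(\infty,\infty)$, and let $b$ be that of the types with
exactly one letter $\infty$. For $k\le M$, the measure $e^{ts_i}\delta_k$ has
mass between $1$ and $2^k$. Its mass on the positive letters is
$e^{-t/2}\sum_{l<k}t^l/l!$, which tends to $0$. As $\eta_t=e^{tS}\xi_t$ with
$\xi_t\ge0$, the mean fitness of the types counted by $b$ is at most
$\frac12+\theta(t)$, where $\theta(t)\to0$ and $\theta$ does not depend on
$\varepsilon$. Recombination preserves $2a+b$ and lowers $a$ at rate at most
$\varrho a$. Hence
$$ \dot a\,\ge\,(1-\varrho)a,\qquad
   \dot b\,\le\,\bigl(\tfrac12+\theta\bigr)b+2\varrho a . $$
So $b/a$ is bounded by the solution of
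$\dot y=-(\frac12-\varrho-\theta)y+2\varrho$ with $y(0)=0$, which tends to
$\frac2{49}$. Thus $b\le a/10$ for $t\ge t_1$, with $t_1$ independent of
$\varepsilon$.

Theorem~\ref{general}, for this finite alphabet, shows that
$\omega_t(\{(\infty,\infty)\})\to1$, because $p_i(\{\infty\})>0$. On the
other hand, this frequency is at most $\varepsilon e^t$, since $2a+b$ grows
at rate at most $1$ and $\|\eta_t\|\ge1$. For small $\varepsilon$, it
therefore equals $\frac12$ at some time $t>\max\{T,t_1\}$. At this time, the
events $\{x_0>M\}$ and $\{x_1>M\}$ have covariance at least
$\frac12-(\frac{11}{20})^2>\frac1{10}$.

Now, start the original model from
$(1-\varepsilon)\nu+\varepsilon\delta_{(k,k)}$ with $k>M$, and merge all
letters above $M$ into $\infty$. The image of $\eta_t$ solves the finite
system just considered, up to a term that is controlled by the mass of the
types containing the letter $M+1$. The measure $\xi_t$ lives on
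$(\{0,\dots,M\}\cup\{k\})^2$ and satisfies $\|\xi_t\|\le\|\eta_t\|\le e^t$.
So this mass tends to $0$ as $k\to\infty$, uniformly on bounded time
intervals. By Gronwall's inequality, the covariance above still exceeds
$\frac1{10}$ for large $k$. \qed

\section{Afterthoughts}

The special role of single crossovers has a geometric reason. Their flow is
part of an action of the torus $(\CC-\{0\})^L$, and the fixed points of the
factor that belongs to a link are the measures that split at this link.
Additive selection preserves each of these sets. This is weaker than
commuting with recombination, but Lemma~\ref{key} shows that it is enough to
retain the entire hierarchy of decay rates. With double crossovers, selection
can turn a product of two slowly decaying disequilibria into a disequilibrium
between two loosely linked sites, as in Proposition~\ref{slow}.

The change of coordinates $\Omega$ is given by the exponentially convergent
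limit (\ref{wave}), and we do not claim a closed expression for it. It
contains the total effect of hitchhiking, because $R^g_L(\Omega(\eta_0))$ is
the initial state in linkage equilibrium whose solution the population
eventually follows. Our constants are uniform in mutation and selection under
(A), but we have made no attempt to control their growth with the number of
sites. Such control would be needed for applications to long sequences.

\begin{thebibliography}{99}
\small

\bibitem{Alb}
F.~Alberti,
{\em Labelled partitions in action: recombination, selection, mutation, and
more}, arXiv:2203.10874.

\bibitem{AB}
F.~Alberti and E.~Baake,
{\em Solving the selection-recombination equation: Ancestral lines and dual
processes}, Doc.\ Math.\ {\bf 26} (2021) 743--793; arXiv:2003.06831.

\bibitem{BB16}
E.~Baake and M.~Baake,
{\em Haldane linearisation done right: Solving the nonlinear recombination
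equation the easy way}, Discr.\ Cont.\ Dynam.\ Syst.\ {\bf 36} (2016)
6645--6656; arXiv:1606.05175.

\bibitem{BBS}
E.~Baake, M.~Baake and M.~Salamat,
{\em The general recombination equation in continuous time and its solution},
Discr.\ Cont.\ Dynam.\ Syst.\ {\bf 36} (2016) 63--95; arXiv:1409.1378.

\bibitem{BB}
M.~Baake and E.~Baake,
{\em An exactly solved model for mutation, recombination and selection},
Canad.\ J.\ Math.\ {\bf 55} (2003) 3--41; math/0210422 (whose numbering we
use).

\bibitem{Err}
M.~Baake and E.~Baake,
Erratum to \cite{BB}, Canad.\ J.\ Math.\ {\bf 60} (2008) 264--265.

\bibitem{Ewens}
W.~J.~Ewens,
{\em Mean fitness increases when fitnesses are additive},
Nature {\bf 221} (1969) 1076.

\bibitem{HRWB}
J.~Hermisson, O.~Redner, H.~Wagner and E.~Baake,
{\em Mutation-selection balance: Ancestry, load, and maximum principle},
Theor.\ Pop.\ Biol.\ {\bf 62} (2002) 9--46.

\bibitem{Lyu}
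Yu.~I.~Lyubich,
{\em Mathematical Structures in Population Genetics},
Springer, Berlin (1992).

\bibitem{NHB}
T.~Nagylaki, J.~Hofbauer and P.~Brunovsk\'y,
{\em Convergence of multilocus systems under weak epistasis or weak
selection}, J.\ Math.\ Biol.\ {\bf 38} (1999) 103--133.

\bibitem{Nelson}
E.~Nelson,
{\em Topics in Dynamics I: Flows},
Princeton University Press, Princeton (1969).

\bibitem{TM}
C.~J.~Thompson and J.~L.~McBride,
{\em On Eigen's theory of the self-organization of matter and the evolution
of biological macromolecules}, Math.\ Biosci.\ {\bf 21} (1974) 127--142.

\end{thebibliography}
\end{document}
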